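\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Which parity-time-symmetric potentials allow symmetry breaking of solitons?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the one-dimensional nonlinear Schr\"odinger equation with a non-real parity-time (PT) symmetric potential, symmetry breaking of solitons has been seen only for Wadati potentials. It is proved here that, under focusing cubic nonlinearity, it occurs for a uniformly dense set of localized PT-symmetric potentials which are smooth, compactly supported and not of Wadati form. More precisely, any bounded continuous PT-symmetric potential that is constant near the origin can be changed there by an arbitrarily small smooth term so that a pitchfork bifurcation takes place, with non-PT-symmetric solitons at every propagation constant above the threshold. It is also proved that non-PT-symmetric solitons are isolated for a residual set of potentials. The potentials that allow symmetry breaking are therefore dense but meagre.
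\end{abstract}

\section{Introduction}

A complex potential with an even real part and an odd imaginary part is called parity-time (PT) symmetric (Bender \& Boettcher 1998). In spite of its gain and loss, the nonlinear Schr\"odinger (NLS) equation with such a potential can have continuous families of PT-symmetric solitons (Musslimani \emph{et al}.\ 2008, Konotop \emph{et al}.\ 2016). In real even potentials, a symmetric family often gives off asymmetric ones through a pitchfork bifurcation (Kirr \emph{et al}.\ 2011). For PT-symmetric potentials, Yang (2014a) found by formal expansions that such a bifurcation requires infinitely many solvability conditions. He conjectured that no non-real PT-symmetric potential in one dimension supports a family of non-PT-symmetric solitons.

An exceptional class was soon discovered. Following work of Tsoy \emph{et al}.\ (2014), Yang (2014b) observed symmetry breaking numerically in the potentials of Wadati (2008), whose real and imaginary parts are generated by a single real function. For these potentials the stationary equation has a constant of motion (Konotop \& Zezyulin 2014), and under an assumption on the form of that constant they are the only complex potentials which have one (Nixon \& Yang 2016). In the related problem without PT symmetry, Kominis \emph{et al}.\ (2019) proposed a further class on the basis of a Melnikov calculation, but Zezyulin \emph{et al}.\ (2022) gave evidence that those families are only approximate.

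Yang (2014b) posed the open question of whether other PT-symmetric potentials admit symmetry breaking. To our knowledge none has been reported, and Wadati potentials are described in the literature as the sole exception (Barashenkov \emph{et al}.\ 2016, Chandramouli \emph{et al}.\ 2026). We also know of no proof that symmetry breaking is absent in generic PT-symmetric potentials.

In this article we settle both points. We first prove that the conjecture of Yang (2014a) is true for a residual set of localized potentials, for either sign of the nonlinearity (Theorem~\ref{t:gen}). Our main result is that, in the focusing case, it fails for a dense set of non-Wadati potentials (Theorem~\ref{t:main} and Corollary~\ref{c:dense}). Outside an arbitrarily short interval, the real and imaginary parts of these potentials can be prescribed independently. The construction works at the complex singularities of the soliton. It borrows from the Painlev\'e test (Ablowitz \emph{et al}.\ 1980, Clarkson 1988) and from asymptotics beyond all orders (Kruskal \& Segur 1991), but it is convergent and gives exact solutions.

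\section{Preliminaries}

We consider the equation $iU_T+U_{xx}-V(x)U+\sigma|U|^2U=0$, where $\sigma=\pm1$ and $V^*(x)=V(-x)$. Solutions $U=e^{i\mu T}u(x)$ obey
\begin{equation}\label{e:u}
u''-\mu u-Vu+\sigma|u|^2u=0 .
\end{equation}
A \emph{soliton} is a solution $(\mu,u)$ with $\mu>0$ and $0\ne u\in H^2(\mathbb R)$. It is \emph{non-PT-symmetric} if $u^*(-x)$ is not a constant multiple of $u(x)$, so that no phase factor makes $u$ PT-symmetric. This is the case whenever $|u|$ is not even. Wadati potentials are those of the form
\begin{equation}\label{e:wad}
V=c-g^2-ig',\qquad g(x)\ \text{real},\quad c\in\mathbb R .
\end{equation}
We denote by $\mathcal X$ the real Banach space of continuous PT-symmetric potentials that vanish at infinity, with the supremum norm.

For $\sigma=1$ it is useful to remove the phase. Write $V=P+iW$, $\rho=|u|^2/2$ and $u'/u=p+ij$. Where $u\ne0$, Eq.~\eqref{e:u} is equivalent to
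\begin{equation}\label{e:sys}
\rho'=2p\rho,\qquad p'=\mu+P-2\rho-p^2+j^2,\qquad j'=W-2pj .
\end{equation}
Put $\eta=p^2+j^2+\rho-\mu-P$, $J=\rho j$ and $H=\rho\eta$. Then
\begin{equation}\label{e:JH}
J'=W\rho,\qquad H'=-P'\rho+2WJ .
\end{equation}
If $\mu=\kappa^2$, the substitution
\begin{equation}\label{e:sub}
\rho=-\kappa^2/\sinh^2\theta,\qquad p=-\theta'\coth\theta
\end{equation}
turns the definition of $\eta$ into
\begin{equation}\label{e:th}
\theta'=\kappa\left[1+\kappa^{-2}(P+\eta-j^2)\tanh^2\theta\right]^{1/2}.
\end{equation}
The square root will always be close to $1$. Conversely, a solution of \eqref{e:JH}--\eqref{e:th} with $p\neq0$ solves \eqref{e:sys}, as one sees by differentiating $p^2=\mu+P+\eta-j^2-\rho$.

\medskip\noindent\textbf{Remark 1} \ These equations contain no complex conjugates, and we will use them with $x$, $\kappa$, $P$, $W$ and all unknowns complex. If $P$ is even and $W$ is odd, they are invariant under the \emph{reflection}, which changes the signs of $x,p,\theta$ and keeps $\rho,j,\eta,J,H$.

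\section{Absence of non-PT-symmetric families in generic potentials}

We begin with the sense in which the conjecture is correct.

\begin{theorem}\label{t:gen}
Let $\sigma=\pm1$. For all $V$ in a residual subset of $\mathcal X$, every non-PT-symmetric soliton is isolated in $(0,\infty)\times H^2$, up to its phase. Such a potential has no continuous family of non-PT-symmetric solitons, and so no symmetry-breaking bifurcation.
\end{theorem}

\begin{proof}
Let $\mathcal U\subset H^2$ be the open set where $u(x)$ and $u^*(-x)$ are linearly independent over $\mathbb C$. The left side of \eqref{e:u} is a smooth map $\mathcal F:(0,\infty)\times\mathcal U\times\mathcal X\to L^2$ of real Banach spaces, and $D_u\mathcal F$ is Fredholm of index zero. We claim that $D\mathcal F$ is onto at every zero of $\mathcal F$.

Otherwise there is $\phi\neq0$ in $L^2$ such that $\re\int\phi f=0$ for all $f$ in the range. Variations of $u$ give $\phi\in H^2$ and
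\begin{equation}\label{e:adj}
\phi''-(\mu+V)\phi+2\sigma|u|^2\phi+\sigma u^{*2}\phi^*=0 .
\end{equation}
Variations of $V$ show that $h=\phi u$ satisfies $h^*(-x)=-h(x)$. Hence $\tilde u(x)=u^*(-x)$ and $\tilde\phi(x)=-\phi^*(-x)$ form a second solution of \eqref{e:u} and \eqref{e:adj} with the same product, $\tilde\phi\tilde u=h$.

Let $f$ be any of these four functions, $\kappa=\sqrt\mu$ and $f_\pm=f'\pm\kappa f$. The pair $(f_+,f_-)$ never vanishes, and $f_\pm'=\pm\kappa f_\pm+o(1)(|f_+|+|f_-|)$ as $x\to+\infty$. For each $\delta>0$ the cone $|f_+|\ge\delta|f_-|$ is forward invariant at large $x$, and solutions in it grow exponentially. Thus $f_+/f_-\to0$. In other words, $f\ne0$ for large $x$ and $f'/f\to-\kappa$.

For large $x$ put $m=u'/u$ and $\tilde m=\tilde u'/\tilde u$. Equations \eqref{e:u} and \eqref{e:adj} give
\[
m'=\mu+V-\sigma|u|^2-m^2,\qquad (h'-2mh)'=-2\sigma|u|^2\re h,
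\]
and the same for $\tilde u$. With $q=m-\tilde m$ and $n=\sigma(|u|^2-|\tilde u|^2)$, subtraction yields
\[
q'=-n-(m+\tilde m)q,\qquad (qh)'=n\re h .
\]
Eliminating $q'$, we obtain
\[
q\left(\frac{h'}h-m-\tilde m\right)=n\left(1+\frac{\re h}{h}\right).
\]
The bracket on the left tends to zero, and the bracket on the right has real part at least $1$. So $|n|\le o(1)|q|$, and $q'=(2\kappa+o(1))q$. Since $q\to0$, both $q$ and $n$ vanish for large $x$. Then $\tilde u=cu$ with $|c|=1$, first for large $x$ and then everywhere by uniqueness. This contradicts $u\in\mathcal U$ and proves the claim.

It follows that $\mathcal F^{-1}(0)$ is a separable Banach manifold, and that its projection to $\mathcal X$ is a smooth Fredholm map of index one. The regular values of such a map form a residual set (Smale 1965). For a regular value $V$, the non-PT-symmetric solitons form a one-dimensional submanifold. Each phase circle $\{(\mu,e^{i\alpha}u)\}$ in it is therefore a whole component.
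\end{proof}

\section{Symmetry breaking in a dense set of potentials}

We now show that the exceptions to Theorem~\ref{t:gen} reach far beyond the Wadati class. In this section $\sigma=1$.

\begin{theorem}\label{t:main}
Let $V_0$ be bounded, continuous, PT-symmetric and constant on an interval $[-\ell,\ell]$. For every sufficiently large $\mu_0$ there is a PT-symmetric $v\in C_c^\infty(-\ell,\ell)$ such that the following hold for $V=V_0+v$.
\begin{enumerate}
\item[(i)] Eq.~\eqref{e:u} has a real-analytic curve of solitons $(\mu(t),u_t)$, $t\in\mathbb R$, with $u_{-t}(x)=u_t^*(-x)$. The function $\mu(t)$ is even, $\mu(0)=\mu_0$, $\mu''(0)>0$, and $\mu(t)$ increases strictly to $\infty$ for $t>0$. For $t\ne0$, the amplitude $|u_t|$ is not even.
\item[(ii)] A branch of PT-symmetric solitons, parameterized by $\mu$ near $\mu_0$, passes through $u_0$.
\item[(iii)] $\|v\|_{C^n}\le C_ne^{-c\sqrt{\mu_0}}$ for every $n$, where $C_n$ and $c>0$ do not depend on $\mu_0$.
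\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:dense}
The smooth, compactly supported, non-real potentials which are not of the form \eqref{e:wad} and have a symmetry-breaking bifurcation as in (i) and (ii) are dense in $\mathcal X$.
\end{corollary}

\begin{proof}
A potential in $\mathcal X$ is real at $x=0$. It can thus be approximated by a PT-symmetric $V_0\in C_c^\infty$ which is constant on some $[-\ell,\ell]$ and equals a non-real constant on another interval $I$. Apply Theorem~\ref{t:main} with $\mu_0$ large. If $V_0+v$ had the form \eqref{e:wad}, then on $I$ the function $g^2$ would be constant while $g'\ne0$, which is impossible.
\end{proof}

The plan of the proof of Theorem~\ref{t:main} is as follows. We seek solitons near $\rho=\kappa^2\sech^2\kappa(x-\xi)$, where $\kappa$ and $\xi$ are prescribed, slowly varying functions of $t$. The mismatch between the solutions decaying on the right and on the left is a holomorphic function $G(t)\in\mathbb C^2$. It depends on $v$ roughly through convolution with $\sech^2$, whose inverse is unbounded, so we do not solve $G=0$ directly. Instead we use the poles $\xi\pm i\pi/(2\kappa)$. A given point $z$ is the upper pole for one complex value of $t$ and the lower pole for another, and these values differ by about $i\pi$. The difference between the two mismatches is given by the local quantities $W'(z)$ and $P''(z)+2W(z)^2$, plus a small remainder, so it can be controlled by a contraction. This makes $G$ nearly $i\pi$-periodic. Since $G$ also decays as $\re t\to\pm\infty$, it must vanish.

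\subsection{Notations and basic estimates}

The constant value of $V_0$ is real and can be absorbed in $\mu$. After rescaling, we may assume that $V_0=0$ on $[-3,3]$. The parameter $\epsilon>0$ will be small, depending on $\|V_0\|_\infty$. Constants $C$, and those in $O(\cdot)$, are independent of $\epsilon$ and of all variables and parameters. Put
\[
S_c=\{|\im s|<c\},\quad X(s)=\arctan\epsilon s,\quad k(s)=\frac1{X'(s)}=\frac{1+\epsilon^2s^2}{\epsilon},\quad w(s)=e^{-|\re s|},\quad r=e^{-1/(4\epsilon)}.
\]
On $S_{20}$ the map $X$ is injective and $|k'/k|\le2\epsilon$. Thus $k$ changes by a factor $1+O(\epsilon)$ over bounded distances, and $\arg k=O(\epsilon)$. Define $\kappa_t$ and $\xi_t$ by
\begin{equation}\label{e:curve}
\xi_t\pm\frac{i\pi}{2\kappa_t}=X\Big(t\pm\frac{i\pi}2\Big),\qquad\text{so that}\qquad
\frac{\pi}{\kappa_t}=\artanh\frac{\pi\epsilon}{1+\epsilon^2(t^2+\pi^2/4)} .
\end{equation}
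Then $\kappa_t$ is even, and $\kappa_t=k(t)(1+O(\epsilon))$ on $S_{15}$. The function $\xi_t$ is odd, and it is real and strictly increasing for real $t$.

Let $\mathcal B$ be the complex Banach space of pairs $(P,W)$ of holomorphic functions on $X(S_{10})$, with $P$ even, $W$ odd and
\[
\|(P,W)\|=\sup_{s\in S_{10}}\frac1{w(s)}\left(\frac{|P|+|W|}{|k(s)|^2}+\frac{|P'|}{|k(s)|^3}\right)\bigg|_{x=X(s)}<\infty .
\]
Primes on $P$ and $W$ denote $x$-derivatives. We always assume $\|(P,W)\|<r$. For real $x$ with $|x|\ge\pi/2$ we set $P=\re V_0$ and $W=\im V_0$. A pair is called \emph{real} if $P$ and $W$ are real on the real axis.

We will repeatedly use an elementary case of the theorem of Earle \& Hamilton (1970).

\begin{lemma}\label{l:fix}
A holomorphic map from an open ball of radius $R$ in a complex Banach space into the concentric closed ball of radius $R/4$ has a unique fixed point. This point is the limit of the iterates of the center, and it depends holomorphically on any holomorphic parameters.
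\end{lemma}

Indeed, by Cauchy's estimate the derivative has norm at most $1/3$ on the smaller ball. Recall also that a bounded map into a space with a weighted supremum norm is holomorphic if all its point values are.

\subsection{Solutions that decay on the right}

From now on $\mu=\kappa^2$. We first treat the region where $V_0$ acts.

\begin{lemma}\label{l:out}
Let $|\rho_0|<1$, $|\arg\kappa|<1/10$, and let $|\kappa|$ be large. Then \eqref{e:sys} has a unique solution on $[2,\infty)$ with $\rho(2)=\rho_0$ and $\|p+\kappa\|_\infty,\|j\|_\infty<1$. It is holomorphic in $(\rho_0,\kappa)$, real when these are real, and satisfies $|j(2)|+|\eta(2)|\le e^{-|\kappa|}$.
\end{lemma}

\begin{proof}
With $q=p+\kappa$ and $\rho=\rho_0\exp\left(2\int_2^x(q-\kappa)\right)$, bounded solutions are given by
\[
\begin{pmatrix}q\\ j\end{pmatrix}(x)=-\int_x^\infty e^{-2\kappa(x'-x)}\begin{pmatrix}P-2\rho-q^2+j^2\\ W-2qj\end{pmatrix}dx' .
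\]
On the unit ball the right side is $O(1/|\kappa|)$, so Lemma~\ref{l:fix} applies. Hence $j$ and $\eta=q^2-2\kappa q+j^2+\rho-P$ are $O(1)$. On $[2,3]$ we have $j'=-2pj$ and $\eta'=-2p\eta$, so both are $O(e^{-2\re\kappa})$ at $x=2$.
\end{proof}

Fix $s\in S_{10}$, write $z=X(s)$ and $k=k(s)$, and let
\begin{equation}\label{e:adm}
|\kappa/k-1|<1/100,\qquad |k(\zeta-z)|<1/100 .
\end{equation}
Then $\re\kappa(2-\zeta)\ge|\kappa|/3$. We denote by $R_{\zeta,\kappa}$ the solution of Lemma~\ref{l:out} with
\[
\rho_0=-\kappa^2/\sinh^2\kappa(2-\zeta).
\]
It is unchanged when $i\pi/\kappa$ is added to $\zeta$. Since $k(\alpha)\ge\max(2|\alpha|,1/\epsilon)$ for real $\alpha$,
\begin{equation}\label{e:force}
|j(2)|+|\eta(2)|\le e^{-|\kappa|}\le rw(s).
\end{equation}
For $s'\in S_{10}$, let $\Gamma_{s'}$ be the path $X(s'+\nu)$, $0\le\nu<\infty$, followed by the segment $[\pi/2,2]$. It has finite length, and its tangent has argument $O(\epsilon)$. We continue $R_{\zeta,\kappa}$ from $x=2$ to $X(s')$ backwards along this path.

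\begin{lemma}\label{l:tail}
Under \eqref{e:adm}, this continuation exists for $\re(s'-s)>1/2$ and is holomorphic in $(s',\zeta,\kappa,P,W)$. It has the form \eqref{e:sub} with $\theta(2)=\kappa(2-\zeta)$. If $1/2<\re(s'-s)<2$, then at $x=X(s')$
\begin{equation}\label{e:tail}
|\theta-\kappa(x-\zeta)|\le Cr,\qquad |j/k|+|\eta/k^2|\le Crw(s).
\end{equation}
\end{lemma}

\begin{proof}
Take $1/2<\re(s'-s)<2$; the corresponding paths cover the half-strip. Parameterize $\Gamma_{s'}$ by $y\in[0,y_1]$, where $y$ is $|k|$ times the arc length from $X(s')$. Put $f=(|P|+|W|)/|k|^2+|P'|/|k|^3$. We claim that
\begin{equation}\label{e:f}
\sup f+\int_0^{y_1}f\,dy\le Cr,\qquad f(y)\le Crw(s)e^{5y/4}.
\end{equation}
Let $\alpha=\re s'$ and $\beta=\alpha+\nu$. At $X(s'+\nu)$ we have
\[
f\le Cr\max_{m=2,3}\Big(\frac{k(\beta)}{k(\alpha)}\Big)^me^{-|\beta|},\qquad \frac{dy}{d\nu}=(1+O(\epsilon))\frac{k(\alpha)}{k(\beta)},
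\]
and $f=0$ on $[\pi/2,2]$. The first bound in \eqref{e:f} follows from $k(\beta)/k(\alpha)\le1+\epsilon^2\beta^2$. If $|\beta|\ge|\alpha|$, the second holds because $k(\beta)^me^{-|\beta|}$ decreases with $|\beta|$. If $|\beta|<|\alpha|$, then $k(\cdot)\le k(\alpha)$ on $[\alpha,\beta]$. Hence $\nu\le5y/4$ and $f\le Cre^{-|\alpha|+\nu}$. This proves the claim.

By \eqref{e:adm}, $\re\kappa(x-\zeta)$ exceeds $1/4$ at $y=0$, and its $y$-derivative exceeds $3/4$. Let $h=|j/k|+|\eta/k^2|$. Follow the solution of \eqref{e:JH}--\eqref{e:th} down from $y_1$ as long as $h$ and $|\theta-\kappa(x-\zeta)|$ stay below $\sqrt r$. On that range $\re\theta\ge1/8$. So $\tanh\theta$ is bounded, and $|\rho(y')/\rho(y)|\le Ce^{-3(y'-y)/2}$ for $y'\ge y$. Integrating \eqref{e:JH} and dividing by $\rho(y)$ gives
\[
h(y)\le Ch(y_1)e^{-3(y_1-y)/2}+C\int_y^{y_1}f(y')e^{-3(y'-y)/2}dy' .
\]
By \eqref{e:force} and \eqref{e:f}, $\sup h+\int h\,dy\le Cr$. Equation \eqref{e:th} gives $|d(\theta-\kappa x)/dy|\le C(f+h)$, and so $|\theta-\kappa(x-\zeta)|\le Cr$. The threshold $\sqrt r$ is thus never reached, and the solution extends to $y=0$. There the second bound in \eqref{e:f} gives $h(0)\le Crw(s)$.

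For large $\re s'$, Picard iteration from the point $\pi/2$ shows that the solution is holomorphic in $s'$. Continuation along horizontal lines preserves this. Holomorphy in the parameters is standard.
\end{proof}

\subsection{Solutions near a singularity}

Next we describe solutions with a singularity at $z=X(s)$. The bounds must be uniform as $s$ approaches the boundary of $S_{10}$. Write $x=X(s+\nu)$, where $\nu$ ranges over one of the sets
\[
D_0=(0,1],\qquad D_+=\{0<|\nu|\le1,\ \im\nu\le0\},\qquad D_-=\{0<|\nu|\le1,\ \im\nu\ge0\}.
\]
We use $D_0$ for all $s\in S_{10}$, and $D_\pm$ only for $s\in S_3$. On the chosen set, let $(\hat J,\hat H)$ solve
\begin{equation}\label{e:model}
\hat J'=-\frac{W}{(x-z)^2},\qquad \hat H'=\frac{P'}{(x-z)^2}+2W\hat J,
\end{equation}
with $\hat J=\hat H=0$ at $\nu=1$. This pair does not depend on $\kappa$, and $|\hat J/k^3|+|\hat H/k^4|\le Crw(s)/|\nu|$. We seek solutions of \eqref{e:JH}--\eqref{e:th} in the form
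\begin{equation}\label{e:sing}
\theta=\kappa(x-z)+\nu^3\vartheta,\qquad J=\hat J+k^3A_1,\qquad H=\hat H+k^4A_2 .
\end{equation}
Here $\vartheta$ and $A=(A_1,A_2)$ are bounded and continuous in $\nu$, and holomorphic in the interior of $D_\pm$.

\begin{lemma}\label{l:sing}
There is an absolute constant $\gamma>0$ with the following property. For $\kappa$ as in \eqref{e:adm} and $a\in\mathbb C^2$ with $|a|<\gamma$, there is a unique solution \eqref{e:sing} with $\|\vartheta\|_\infty<1/10$, $\|A\|_\infty<8\gamma$, and $A\to a$ as $\nu\to0$. It is holomorphic in $(s,\kappa,a,P,W)$, and
\begin{equation}\label{e:singb}
\|\vartheta\|_\infty\le C(r+|a|),\qquad \|A-a\|_\infty\le Crw(s).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_1=\rho+(x-z)^{-2}$. Integrating along rays in $\nu$, we get the equivalent system
\begin{gather*}
\vartheta=\frac{\kappa}{\nu^3}\int_z^x\Big(\left[1+\kappa^{-2}(P+\eta-j^2)\tanh^2\theta\right]^{1/2}-1\Big)dx',\\
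A_1=a_1+\frac1{k^3}\int_z^xW\rho_1\,dx',\qquad A_2=a_2+\frac1{k^4}\int_z^x(2k^3WA_1-P'\rho_1)\,dx' .
\end{gather*}
On the stated ball we have $0.8|\nu|\le|\theta|\le1.2|\nu|$ and $\theta=\kappa(x-z)(1+O(\nu^2))$. Hence $\tanh\theta=O(\nu)$, $k^2/\rho=O(\nu^2)$ and $\rho_1=O(k^2)$. Also $j/k$ and $\eta/k^2$ are $O(r+\|A\|_\infty)$. The right sides are therefore $O(r+\|A\|_\infty)$ and $a+O(rw(s))$. For small $\gamma$, Lemma~\ref{l:fix} applies and gives \eqref{e:singb}.
\end{proof}

We call this the \emph{singular solution at $s$ with parameter $a$}. By uniqueness, its versions on $D_\pm$ extend the one on $D_0$. One of these solutions decays on the right.

\begin{lemma}\label{l:match}
There are functions $a(s,\kappa)$ and $\zeta(s,\kappa)$, holomorphic in $(s,\kappa,P,W)$, such that the singular solution at $s$ with parameter $a(s,\kappa)$ agrees with $R_{\zeta(s,\kappa),\kappa}$ at $X(s+1)$. They satisfy
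\begin{equation}\label{e:az}
|a(s,\kappa)|\le Crw(s),\qquad |k(s)(\zeta(s,\kappa)-X(s))|\le Cr .
\end{equation}
\end{lemma}

\begin{proof}
Equate the values of $(J/k^3,H/k^4)$ and of $\theta$ at $\nu=1$. By \eqref{e:tail} and \eqref{e:singb}, the equations have the form $a=O(rw(s))$ and $k(\zeta-z)=O(r+|a|)$. Their right sides are holomorphic for $|a|<\gamma$ and $|k(\zeta-z)|<1/100$. Apply Lemma~\ref{l:fix}, first to $a$ and then to $\zeta$.
\end{proof}

To obtain a solution that decays on the left, let $s\in S_3$ and reflect the singular solution at $-s$ with parameter $a(-s,\kappa)$, taken on $D_\mp$. The result lives on $D_\pm$. It has the form \eqref{e:sing}, except that $(\hat J,\hat H)$ is replaced by the solution $(\check J,\check H)$ of \eqref{e:model} that vanishes at $\nu=-1$. The difference of these two pairs solves $J'=0$, $H'=2WJ$. Hence
\[
\big((\check J-\hat J)/k^3,\ (\check H-\hat H)/k^4\big)
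\]
is $O(rw(s))$ on $D_\pm$ and has a limit $c_\pm(s)$ as $\nu\to0$. This limit does not depend on $\kappa$. By the uniqueness in Lemma~\ref{l:sing}, the reflected solution is the singular solution at $s$, on $D_\pm$, with parameter
\begin{equation}\label{e:left}
a(-s,\kappa)+c_\pm(s).
\end{equation}

The two limits differ because of logarithms. Integrating \eqref{e:model}, we find that, up to single-valued functions,
\[
\hat J=-W'(z)\log(x-z),\qquad \hat H=\left[P''(z)+2W(z)^2+O(x-z)\right]\log(x-z).
\]
On the negative $\nu$-axis, $(\check J,\check H)$ is the same for both signs, whereas $\arg\nu=\mp\pi$ in $(\hat J,\hat H)$. Therefore
\begin{equation}\label{e:mono}
c_+(s)-c_-(s)=2\pi i\,\omega(s),\qquad \omega(s)=\left(-\frac{W'(z)}{k^3},\ \frac{P''(z)+2W(z)^2}{k^4}\right).
\end{equation}

\subsection{Choice of the potential}

For $s\in S_{10}$, define $\tau_\pm(s)$ as the solution $t$ near $s\mp i\pi/2$ of
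\begin{equation}\label{e:tau}
X(t\pm i\pi/2)=\tfrac12\left[\zeta(s,\kappa_t)-\zeta(-s,\kappa_t)\right].
\end{equation}
For $t$ in the unit disc about $s\mp i\pi/2$, the right side equals $X(s+O(r))$ by \eqref{e:az}. After applying $X^{-1}$, we see from Lemma~\ref{l:fix} that $\tau_\pm$ is well defined and holomorphic in $(s,P,W)$, with
\begin{equation}\label{e:taub}
\tau_\pm(s)=s\mp i\pi/2+O(r),\qquad \tau_\pm(-s)=-\tau_\mp(s).
\end{equation}
Put $\Delta(s,\kappa)=a(s,\kappa)-a(-s,\kappa)$ and
\[
E(s)=(E_1,E_2)=\frac1{2\pi i}\left[\Delta(s,\kappa_{\tau_+(s)})-\Delta(s,\kappa_{\tau_-(s)})\right].
\]
The function $E$ is even, by \eqref{e:taub}. On the disc $|\kappa/k(s)-1|<1/100$, the function $\Delta(s,\cdot)$ is holomorphic and $O(rw(s))$. Moreover $\kappa_{\tau_\pm(s)}/k(s)=1+O(\epsilon)$. Cauchy's estimate therefore gains a factor $\epsilon$ on the whole strip:
\begin{equation}\label{e:E}
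|E(s)|\le C\epsilon rw(s),\qquad s\in S_{10}.
\end{equation}

We now define a map $(P,W)\mapsto(\mathsf P,\mathsf W)$ by
\begin{equation}\label{e:map}
\mathsf W'=-k^3\big(E_1-\lambda_1e^{-s^2}\big),\qquad \mathsf P''=k^4\big(E_2-\lambda_2e^{-s^2}\big)-2W^2\qquad\text{at }x=X(s),
\end{equation}
with $\mathsf W,\mathsf P',\mathsf P\to0$ as $\re s\to+\infty$. The constant $\lambda=(\lambda_1,\lambda_2)$ is chosen so that both right sides have zero integral over $-\pi/2<x<\pi/2$. Since $dx=ds/k$ and $k(s)/k(0)=1+\epsilon^2s^2$, estimate \eqref{e:E} gives $|\lambda|\le C\epsilon r$.

The right sides of \eqref{e:map} are even and have zero integral. Hence $\mathsf W$ and $\mathsf P'$ are odd, and $\mathsf P$ is even. For $\re s\ge0$ we integrate from $+\infty$ along horizontal lines and use
\[
\int_\alpha^\infty k(\beta)^me^{-\beta}d\beta\le2k(\alpha)^me^{-\alpha}\qquad(\alpha\ge0,\ m=2,3).
\]
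Together with parity, this gives $\|(\mathsf P,\mathsf W)\|\le C\epsilon r$. The map is holomorphic on the ball of radius $r$ in $\mathcal B$, so it has a fixed point by Lemma~\ref{l:fix}.

For a real pair, the constructions of $a$ and $\zeta$ commute with complex conjugation, and $\tau_\pm(s^*)=\tau_\mp(s)^*$. Thus $E$ is real for real $s$, and the map preserves real pairs. The fixed point is a limit of iterates of $0$, so it is real.

From now on $(P,W)$ is this fixed point, so that $\omega=E-\lambda e^{-s^2}$. For $s\in S_3$ put
\[
F_\pm(s)=\Delta(s,\kappa_{\tau_\pm(s)})-c_\pm(s).
\]
By \eqref{e:left}, this is the difference between the parameters of the singular solutions that decay on the right and on the left. By \eqref{e:mono},
\begin{equation}\label{e:FF}
F_+(s)-F_-(s)=2\pi i\lambda e^{-s^2}.
\end{equation}

\subsection{Vanishing of the mismatch}

We next compare the two decaying solutions at the center of the soliton. For $t\in S_5$, take $\mu=\kappa_t^2$ and $k=k(t)$, and regard $(\rho/k^2,p/k,j/k)$ as functions of $\nu$, where now $x=X(t+\nu)$. Consider the compact, simply connected set
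\[
K=\{|\re\nu|\le2,\ |\im\nu|\le2\}\setminus\{|\re\nu|<1/2,\ |\im\nu|>1\}.
\]
Near $K$, the rescaled system \eqref{e:sys} is an $O(\epsilon)$ perturbation of the system with $\mu=1$ and $P=W=0$. The latter has the solution $(\sech^2\nu,-\tanh\nu,0)$, which is holomorphic near $K$. By regular perturbation, any solution that is within a small fixed distance of this one at some point of $K$ extends holomorphically over $K$. The extension is uniformly bounded and depends holomorphically on its data. By \eqref{e:JH}, its values of $J/k^3$ and $H/k^4$ vary by $O(rw(t))$ over $K$.

Let $\delta>0$ be a small absolute constant. For $|d|<\delta$, define
\[
\mathcal R_{t,d}=R_{\zeta,\kappa_t},\qquad \zeta=X(t\pm i\pi/2)+d/\kappa_t .
\]
Both signs give the same solution, by \eqref{e:curve}. Let $\mathcal L_{t,d}$ be the reflection of $\mathcal R_{-t,d}$. By Lemma~\ref{l:tail}, the rescaled $\mathcal R_{t,d}$ is within $O(\epsilon)$ of $(\sech^2(\nu-d),-\tanh(\nu-d),0)$ at $\nu=1$, and hence on $K$. The same holds for $\mathcal L_{t,d}$ with $-d$ in place of $d$.

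Let $N_0(t,d)$ be the value of $p/k$ at $\nu=0$ for $\mathcal R_{t,d}$ minus that for $\mathcal L_{t,d}$. Let $N_1(t,d)$ be the corresponding difference of $(J/k^3,H/k^4)$. Then
\[
N_0=2\tanh d+O(\epsilon),\qquad N_1=O(rw(t)).
\]
For $|d|<\delta/2$, Cauchy's estimate gives $|\partial_dN_0-2|\le1$ and $|\partial_dN_1|\le Cr$. So $N_0(t,\cdot)$ has exactly one zero $d(t)=O(\epsilon)$ in that disc, and it is holomorphic in $t$. The \emph{mismatch}
\[
G(t)=N_1(t,d(t))
\]
is holomorphic on $S_5$. It satisfies $|G|\le Crw$ and
\begin{equation}\label{e:NG}
|N_1(t,d)-G(t)|\le Cr|N_0(t,d)|,\qquad |d|<\delta/2 .
\end{equation}

\begin{lemma}\label{l:comp}
For $s\in S_3$, we have $|G(\tau_\pm(s))-F_\pm(s)|\le C\epsilon|F_\pm(s)|$.
\end{lemma}

\begin{proof}
Fix a sign, and let $t=\tau_\pm(s)\in S_5$ and $\kappa=\kappa_t$. By \eqref{e:singb}, at $X(s+1)$ the rescaled singular solution with parameter $a$ is within $O(\epsilon+|a|)$ of $(\sech^2\nu,-\tanh\nu,0)$, where $\nu=s+1-t\in K$. For $a$ in a fixed small ball it therefore extends over $K$. The semicircle $\{s+\nu':\nu'\in D_\pm,\ |\nu'|=1\}$ lies in $t+K$. Along it, the extension agrees with the singular solution on $D_\pm$.

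Let $Y_0(a)$ and $Y_1(a)$ be the values of $p/k$ and $(J/k^3,H/k^4)$ for this extension at $X(t)$. They are holomorphic, $Y_0$ is bounded, and $Y_1(a)=a+O(\epsilon)$. On a smaller fixed ball, Cauchy's estimate gives
\begin{equation}\label{e:Y}
|DY_0|\le C,\qquad |DY_1-I|\le C\epsilon .
\end{equation}
Put $d=\frac\kappa2[\zeta(s,\kappa)+\zeta(-s,\kappa)]$, which is $O(r)$. By \eqref{e:tau},
\[
\zeta(s,\kappa)=X(t\pm i\pi/2)+d/\kappa,\qquad \zeta(-s,\kappa)=X(-t\mp i\pi/2)+d/\kappa .
\]
So the singular solution with parameter $a=a(s,\kappa)$ agrees with $\mathcal R_{t,d}$ at $X(s+1)$. The one with parameter $\tilde a=a(-s,\kappa)+c_\pm(s)$ agrees with $\mathcal L_{t,d}$ at $X(s-1)$. Consequently $N_m(t,d)=Y_m(a)-Y_m(\tilde a)$ for $m=0,1$, where $a$ and $\tilde a$ are $O(r)$ and $a-\tilde a=F_\pm(s)$. By \eqref{e:Y}, $|N_0|\le C|F_\pm|$ and $|N_1-F_\pm|\le C\epsilon|F_\pm|$. The lemma now follows from \eqref{e:NG}.
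\end{proof}

\begin{lemma}\label{l:zero}
The mismatch $G$ vanishes identically.
\end{lemma}

\begin{proof}
Lemma~\ref{l:comp} and \eqref{e:FF} give, for $s\in S_3$,
\begin{equation}\label{e:per}
\big|G(\tau_+(s))-G(\tau_-(s))-2\pi i\lambda e^{-s^2}\big|\le C\epsilon\big(|G(\tau_+(s))|+|G(\tau_-(s))|\big).
\end{equation}
Let $M_c=\sup_{S_c}|G|/w$, which is finite for $c\le5$. By \eqref{e:taub} and Rouch\'e's theorem, each $t$ with $2\le|\im t|<4$ equals one of $\tau_\pm(s)$ for some $s\in S_3$, and then the other lies in $S_2$. Hence
\begin{equation}\label{e:M4}
M_4\le C(M_2+|\lambda|).
\end{equation}
Put $Q(s)=G(s-i\pi/2)-G(s+i\pi/2)$. By \eqref{e:taub}, \eqref{e:per} and Cauchy's estimate for $G'$,
\[
|Q(s)-2\pi i\lambda e^{-s^2}|\le C\epsilon M_4w(s),\qquad s\in S_1 .
\]
Cauchy's theorem gives $\int_{\mathbb R}Q=0$. Therefore $|\lambda|\le C\epsilon M_4$, and $|Q|\le C\epsilon M_4w$ on $S_1$.

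Now let $t\in S_2$ and $c=\frac12\im t$. Integrate $G(t')[\coth(t'-t)\pm1]$ around the strip $|\im t'-c|<\pi/2$, in which its only possible pole is $t'=t$. For either sign,
\[
G(t)=\frac1{2\pi i}\int_{\im s=c}Q(s)\left[\tanh(s-t)\pm1\right]ds .
\]
Choose the sign so that $\pm\re t\ge0$. Since $|\im(s-t)|<1$, the bracket is bounded by $C\min(1,e^{\pm2\re(s-t)})$, and the integral of this bound against $w(s)$ is at most $Cw(t)$. Thus $M_2\le C\epsilon M_4$. With \eqref{e:M4} we get $M_4\le C\epsilon M_4$, so $M_4=0$.
\end{proof}

\subsection{The symmetry-breaking bifurcation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:curve}, $\kappa_0$ is continuous in $\epsilon$ and $\epsilon\kappa_0\to1$ as $\epsilon\to0$. So every large $\mu_0$ equals $\kappa_0^2$ for some small $\epsilon$. Let $v=P+iW$ on $(-\pi/2,\pi/2)$, and $v=0$ elsewhere. This function is PT-symmetric. Since $\partial_x=k\partial_s$, Cauchy's estimate gives
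\[
|v^{(n)}(X(s))|\le C_nrk(s)^{n+2}e^{-|s|},\qquad s\in\mathbb R .
\]
The right side tends to zero as $s\to\pm\infty$, and it is at most $C_n\epsilon^{-n-2}e^{-1/(4\epsilon)}$. Hence $v\in C_c^\infty(-3,3)$, and (iii) holds.

For real $t$ and $d$, the solution $\mathcal R_{t,d}$ has
\[
\rho(2)=\kappa_t^2\sech^2\left[\kappa_t(2-\xi_t)-d\right]>0 .
\]
So $\mathcal R_{t,d}$ is real with $\rho>0$ on $[X(t),\infty)$, and the same is true of $\mathcal L_{t,d}$ on $(-\infty,X(t)]$. Thus $N_0$ is real, and so is its unique zero $d(t)$. By its definition $N_0$ is even in $t$, so $d(-t)=d(t)$.

By Lemma~\ref{l:zero}, $\mathcal R_{t,d(t)}$ and $\mathcal L_{t,d(t)}$ have the same values of $(p,J,H)$ at $X(t)$. Their rescaled values of $(\rho,p,j)$ there are $(1,0,0)+O(\epsilon)$. The rescaled map $(\rho,p,j)\mapsto(p,J,H)$ is injective near that point, since its Jacobian there has modulus $1+O(\epsilon)$. The two solutions therefore join into one solution of \eqref{e:sys} on $\mathbb R$. Then
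\[
u_t(x)=\sqrt{2\rho(x)}\,\exp\Big(i\int_0^xj\,dx'\Big)
\]
solves \eqref{e:u} with $\mu(t)=\kappa_t^2$. By Lemma~\ref{l:out} it decays exponentially and is real-analytic in $t$ as an element of $H^2$. The relation $u_{-t}(x)=u_t^*(-x)$ follows from the definition of $\mathcal L_{t,d}$, and the properties of $\mu(t)$ follow from \eqref{e:curve}. Finally,
\[
|u_t(\pm2)|=\sqrt2\,\kappa_t\sech\left[\kappa_t(2\mp\xi_t)-d(t)\right].
\]
Both arguments are positive, and $\xi_t\ne0$ for $t\neq0$. So $|u_t|$ is not even for $t\ne0$, which proves (i).

For real $(\kappa,d)$ near $(\kappa_0,d(0))$, consider the real solution $R_{\zeta,\kappa}$ on $[0,\infty)$ with $\zeta=(d+i\pi/2)/\kappa$. When $\kappa=\kappa_0$ it has $p(0)=\frac12k(0)N_0(0,d)$, which has a simple zero at $d=d(0)$. By the implicit function theorem, $p(0)=0$ can be solved for $d$ as a function of $\kappa$. The resulting solution joins its own reflection at $x=0$ and gives a PT-symmetric soliton. This proves (ii).
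\end{proof}

\section{Summary and discussion}

We have determined the size, in the sense of Baire, of the set of localized PT-symmetric potentials that allow symmetry breaking of solitons under focusing cubic nonlinearity. This set is meagre, which gives a rigorous form to the generic statement of Yang (2014a). It is also dense, even when real and Wadati potentials are excluded, which answers the question of Yang (2014b). Since $V_0$ in Theorem~\ref{t:main} is free outside an arbitrarily short interval, symmetry breaking does not force any pointwise or differential relation between the refractive index and the gain-loss profile along the line. The infinitely many solvability conditions can all be met by one small, localized adjustment of the potential.

Some questions remain. The bifurcations found here occur at large propagation constants, and their stability has not been examined. Corollary~\ref{c:dense} concerns the uniform norm. Flattening a potential at the origin is in general not a small change in $C^1$, so density in smoother topologies is not decided. The construction also relies on the free cubic soliton, and it does not cover the defocusing equation.

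\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt \parsep=1pt}
\item Ablowitz, M.J., Ramani, A. \& Segur, H. 1980 A connection between nonlinear evolution equations and ordinary differential equations of P-type. I. \emph{J. Math. Phys.} \textbf{21}, 715.
\item Barashenkov, I.V., Zezyulin, D.A. \& Konotop, V.V. 2016 Exactly solvable Wadati potentials in the PT-symmetric Gross--Pitaevskii equation. In \emph{Non-Hermitian Hamiltonians in Quantum Physics}, Springer; arXiv:1511.06633.
\item Bender, C.M. \& Boettcher, S. 1998 Real spectra in non-Hermitian Hamiltonians having PT symmetry. \emph{Phys. Rev. Lett.} \textbf{80}, 5243.
\item Chandramouli, S., Carretero-Gonz\'alez, R., Frantzeskakis, D.J. \& Kevrekidis, P.G. 2026 Bright solitons in non-Hermitian systems: exploring the interplay of PT symmetry and Wadati structure. arXiv:2610.36706.
\item Clarkson, P.A. 1988 Painlev\'e analysis of the damped, driven nonlinear Schr\"odinger equation. \emph{Proc. Roy. Soc. Edinburgh A} \textbf{109}, 109.
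\item Earle, C.J. \& Hamilton, R.S. 1970 A fixed point theorem for holomorphic mappings. \emph{Proc. Sympos. Pure Math.} \textbf{16}, 61.
\item Kirr, E., Kevrekidis, P.G. \& Pelinovsky, D.E. 2011 Symmetry-breaking bifurcation in the nonlinear Schr\"odinger equation with symmetric potentials. \emph{Commun. Math. Phys.} \textbf{308}, 795.
\item Kominis, Y., Cuevas-Maraver, J., Kevrekidis, P.G., Frantzeskakis, D.J. \& Bountis, A. 2019 Continuous families of solitary waves in non-symmetric complex potentials: a Melnikov theory approach. \emph{Chaos Solitons Fractals} \textbf{118}, 222.
\item Konotop, V.V., Yang, J. \& Zezyulin, D.A. 2016 Nonlinear waves in PT-symmetric systems. \emph{Rev. Mod. Phys.} \textbf{88}, 035002.
\item Konotop, V.V. \& Zezyulin, D.A. 2014 Families of stationary modes in complex potentials. \emph{Opt. Lett.} \textbf{39}, 5535.
\item Kruskal, M.D. \& Segur, H. 1991 Asymptotics beyond all orders in a model of crystal growth. \emph{Stud. Appl. Math.} \textbf{85}, 129.
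\item Musslimani, Z.H., Makris, K.G., El-Ganainy, R. \& Christodoulides, D.N. 2008 Optical solitons in PT periodic potentials. \emph{Phys. Rev. Lett.} \textbf{100}, 030402.
\item Nixon, S. \& Yang, J. 2016 Bifurcation of soliton families from linear modes in non-PT-symmetric complex potentials. \emph{Stud. Appl. Math.} \textbf{136}, 459; arXiv:1509.07057.
\item Smale, S. 1965 An infinite dimensional version of Sard's theorem. \emph{Amer. J. Math.} \textbf{87}, 861.
\item Tsoy, E.N., Allayarov, I.M. \& Abdullaev, F.Kh. 2014 Stable localized modes in asymmetric waveguides with gain and loss. \emph{Opt. Lett.} \textbf{39}, 4215.
\item Wadati, M. 2008 Construction of parity-time symmetric potential through the soliton theory. \emph{J. Phys. Soc. Jpn.} \textbf{77}, 074005.
\item Yang, J. 2014a Can parity-time-symmetric potentials support families of non-parity-time-symmetric solitons? \emph{Stud. Appl. Math.} \textbf{132}, 332; arXiv:1309.1652.
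\item Yang, J. 2014b Symmetry breaking of solitons in one-dimensional parity-time-symmetric optical potentials. \emph{Opt. Lett.} \textbf{39}, 5547; arXiv:1408.0687.
\item Zezyulin, D.A., Slobodyanyuk, A.O. \& Alfimov, G.L. 2022 On nonexistence of continuous families of stationary nonlinear modes for a class of complex potentials. \emph{Stud. Appl. Math.} \textbf{148}, 99; arXiv:2104.11920.
\end{list}}

\end{document}
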